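\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\PW}{\widehat{\mathbb P}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\s}{\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal smoothed analysis of the least singular value under discrete noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be an $n\times n$ matrix of iid centered subgaussian variables of unit variance and let $M$ be a fixed real matrix. We prove the Spielman--Teng bound
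\[\PP\big(\s_n(M+B)\le \eps n^{-1/2}\big)\le(1+o(1))\eps+e^{-\Omega(n)}\]
whenever $\|M\|=o(n)$. For sign noise the bound fails at $\|M\|=Cn$. For every polynomial bound on $\|M\|$ we determine the worst-case lower tail of $\s_n(M+B)$ under sign noise, up to a constant factor and down to exponentially small scales. This closes the gap between the upper bound of Tao and Vu and the lower bound of Jain, Sah and Sawhney. As an application, we show that polynomially small complex sign noise gives every matrix separated eigenvalues and a well-conditioned eigenbasis.
\end{abstract}

\maketitle

\section{Introduction}

Write $\s_1(A)\ge\dots\ge\s_n(A)$ for the singular values of an $n\times n$ matrix $A$. Smoothed analysis in numerical linear algebra rests on the fact that a little noise makes \emph{any} matrix well conditioned. If $\Gamma$ has iid standard normal entries, then for every real matrix $M$ and every $\eps\ge0$,
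\begin{equation}\label{eq:gauss}
\PP\big(\s_n(M+\Gamma)\le\eps n^{-1/2}\big)\le\eps .
\end{equation}
Sankar, Spielman and Teng \cite{SST} proved this up to a constant factor, and the constant $1$ is due to Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS}.

The noise in a computer is discrete, so one would like to know what survives of \eqref{eq:gauss} when $\Gamma$ is replaced by a matrix $B$ of independent signs. For $M=0$, Spielman and Teng \cite{ST} conjectured that it is enough to add $e^{-\Omega(n)}$ to the right hand side. Sah, Sahasrabudhe and Sawhney \cite{SSS} proved this up to a factor $1+o(1)$, and the conjecture has since been settled by He and Cheng \cite{HC} and by Gong \cite{Gong}.

Smoothed analysis, however, concerns the worst input $M$. Here the answer is known to depend on the operator norm $\|M\|$, and even its order of growth on the logarithmic scale has been open. In this paper we solve this problem. Our first result says that the Gaussian bound, with its constant, persists far beyond the norm $\sqrt n$ of the noise.

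\begin{theorem}\label{thm:sharp}
Let $B$ be an $n\times n$ matrix of iid copies of a subgaussian variable $\xi$ with mean $0$ and variance $1$. Let $M=M_n$ be real matrices with $\|M\|=o(n)$. Then, uniformly in $\eps\ge0$,
\[\PP\big(\s_n(M+B)\le\eps n^{-1/2}\big)\le(1+o(1))\eps+e^{-\Omega_\xi(n)}.\]
\end{theorem}

Our main theorem describes what happens at every polynomial norm.

\begin{theorem}\label{thm:main}
Let $B$ be as above and fix $\gamma\ge1/2$. There are $C,c>0$, depending only on $\xi$ and $\gamma$, such that the following holds for large $n$. Let $\sqrt n\le L\le n^\gamma$ and put
\[\Psi(\delta)=\delta\sqrt n+\max_{k\in\Z_{\ge0}}\ n^{-k(k-1)/4}\min\big\{1,\ \delta\,(L/\sqrt n)^k\big\}.\]
Then every real $M$ with $\|M\|\le L$ satisfies
\begin{equation}\label{eq:upper}
\PP\big(\s_n(M+B)\le\delta\big)\le C\,\Psi(\delta)+e^{-cn}\qquad\text{for all }\delta\ge0.
\end{equation}
If $\xi$ is integer valued, for instance a uniform sign, then
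\begin{equation}\label{eq:lower}
\sup_{\|M\|\le L}\PP\big(\s_n(M+B)\le\delta\big)\ge c\,\Psi(\delta)\qquad\text{for all }e^{-cn}\le\delta\le n^{-1/2}.
\end{equation}
\end{theorem}

Thus the worst-case tail is a staircase with boundedly many steps, below which it is linear in $\delta$. The term $k=2$ shows that, for sign noise, Theorem~\ref{thm:sharp} fails at $\|M\|=Cn$ for a large constant $C$. More generally, a bound of the form $O(\eps)+e^{-\Omega(n)}$ holds for all $\|M\|\le L$ if and only if $L=O(n)$. Maximizing over $k$ also gives the following.

\begin{corollary}\label{cor:exponent}
Fix $\gamma\ge1/2$. If $\|M\|\le n^\gamma$ then, for all $\delta\ge0$,
\[\PP\big(\s_n(M+B)\le\delta\big)\le C\big(n^{1/2}+n^{(\gamma-1/4)^2}\big)\delta+e^{-cn}.\]
For sign noise and fixed $\alpha,\beta>0$, the bound
\begin{equation}\label{eq:abg}
\sup_{\|M\|\le n^\gamma}\PP\big(\s_n(M+B)\le n^{-\beta}\big)=O(n^{-\alpha})
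\end{equation}
holds if and only if
\[\beta\ge\alpha+\max\Big\{\frac12,\ \max_{k(k-1)<4\alpha}\Big(k\gamma-\frac{k(k+1)}4\Big)\Big\}.\]
\end{corollary}

\subsection{Regularizing eigenvectors with discrete noise}
The fast diagonalization algorithm of Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS} begins by adding small Gaussian noise, which separates the eigenvalues and makes the eigenbasis well conditioned. This phenomenon, called \emph{pseudospectral shattering}, has been extended to other kinds of noise built from continuous distributions; see \cite{JSS21,SSZ}. The proofs need singular value tails whose exponent does not deteriorate as $\|M\|$ grows. Our method supplies such tails for discrete noise.

\begin{theorem}\label{thm:shatter}
Fix $\alpha,\gamma\ge1$, let $B'$ be an independent copy of $B$, and let $M$ be a complex matrix with $\|M\|\le n^\gamma$. For large $n$, with probability at least $1-n^{-\alpha}$, the eigenvalues of $M+B+\mathrm iB'$ are at mutual distance at least $n^{-C}$ and there is a matrix $V$ of eigenvectors with $\|V\|\|V^{-1}\|\le n^C$. Here $C=C(\alpha,\gamma)$.
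\end{theorem}

\subsection{History of the problem}
Rudelson and Vershynin \cite{RV} proved the bound $C\eps+e^{-cn}$ for subgaussian noise, by a method which allows $\|M\|=O(\sqrt n)$. Livshyts, Tikhomirov and Vershynin \cite{LTV} relaxed this hypothesis to $\hs M=O(n)$. Jain, Sah and Sawhney \cite{JSS22} showed that it suffices for a positive proportion of the singular values of $M$ to be $O(\sqrt n)$. For a broad class of continuous distributions, Tikhomirov \cite{Tik} proved the bound $C\eps$ with no hypothesis on $M$.

For discrete noise and general $M$, Tao and Vu \cite{TVsmooth} proved \eqref{eq:abg} for $\beta>(2\alpha+1)\gamma$. This corresponds to a tail of order roughly $\delta^{1/(2\gamma)}$, in place of the linear tail of Corollary~\ref{cor:exponent}. They also showed that some dependence on $\|M\|$ is unavoidable, and suggested that $\beta=O(\alpha+\gamma)$ might suffice. Jain, Sah and Sawhney \cite{JSS22} refuted this by showing that $\beta=\Omega(\gamma\sqrt\alpha)$ is necessary. Corollary~\ref{cor:exponent} gives the exact threshold, which has order $\alpha+\gamma\sqrt\alpha$ for $\alpha\ge1$.

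The case $M=0$ of Theorem~\ref{thm:sharp} is the upper bound of \cite{SSS}. That paper also gives a rate for the $o(1)$ term, which we do not.

\section{Outline of proof}

Put $A=M+B$ and $\lambda=L/\sqrt n$.

\subsection{The worst input}
Following \cite{JSS22}, take $M=\operatorname{diag}(\mu,L,\dots,L)$. Then $\s_n(A)$ is controlled by a Schur complement, which is a power series in $1/L$. For sign noise the $j$th term has size $\lambda^{-j}$ but typically takes only about $n^{j/2}$ values. So the Schur complement is concentrated on a Cantor-like set, and this produces the staircase $\Psi$.

\subsection{Resonant scales}
Let $v$ be a unit normal to all rows of $A$ but one. The method of \cite{RV} shows that no dilate $\theta v$ is nontrivially close to $\Z^n$ until $\theta$ is exponentially large. For large $M$ this is false. We therefore record \emph{all} scales $j$ at which some dilate with $\theta\approx2^j$ is close to $\Z^n$, and call them resonant.

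Each resonant scale can at most double the density of $X\cdot v$, where $X$ is a row of $B$. On the other hand, a resonance essentially determines the next $\frac12\log_2n$ binary digits of every coordinate of $v$. Comparing these effects in a net argument gives an inequality between the number of resonant scales and the size of a neighborhood of them. It forces successive clusters of resonant scales to shrink by $\frac12\log_2n$ each, as they do in the example. This accumulating gain is analogous to the factor $n^{r/2}$ for progressions of rank $r$ in the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV}, though we use no inverse theorem.

\subsection{A geometric reduction}
The usual passage from $\s_n$ to the distance between a row and the span of the others requires delocalized singular vectors, which we do not have. Instead we weight each pair of a row and a column by the squared entry of $A^{-1}$. After transposing if necessary, a row of weight $1/\kappa$ has a normal vector spread over about $\kappa$ coordinates, and this gains exactly the factor $\sqrt\kappa$ that we need. A resolvent identity lets us sum over all rows and all $\kappa$ without loss.

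\subsection{The constant $1$}
When $\|M\|=o(n)$, the same estimates show that localized singular vectors contribute negligibly. For fixed $\eps$ we then sample boundedly many rows, as in the work of Tao and Vu \cite{TVuniv}, and apply \eqref{eq:gauss} in bounded dimension. For small $\eps$ we borrow from \cite{SSS} the idea of rescaling $\eps$ to a larger value.

\subsection{Organization of the paper}
Section~\ref{sec:lower} proves \eqref{eq:lower}. Sections~\ref{sec:smallball} to~\ref{sec:count} study normal vectors, and Section~\ref{sec:geom} proves \eqref{eq:upper}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp} and Theorem~\ref{thm:shatter} in Section~\ref{sec:complex}.

\subsection{Global notation}
Throughout, $n$ is large and $\|M\|\le L$, where $\sqrt n\le L\le n^\gamma$. The constants $C,c$ and those implicit in $\lesssim$ may depend on $\xi$ and $\gamma$; further dependence is shown by subscripts. We write $|x|$ for the Euclidean norm and $\tn x=\operatorname{dist}(x,\Z^n)$. The vector $X\in\R^n$ has iid coordinates distributed as $\xi$, and
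\[\cL(v,\delta)=\sup_{x}\PP\big(|X\cdot v-x|\le\delta\big).\]
For $T\ge1$ we put
\[D(T)=\max_{k\ge0}\ n^{-k(k-1)/4}\min\{T,\lambda^k\},\]
so that $\Psi(\delta)=\delta(\sqrt n+D(1/\delta))$ for $0<\delta\le1$. The function $D$ is nondecreasing and $1\le D\le n^{\gamma^2}$. If $L\le n$ then $D\le\lambda$. We use freely that $\|B\|\le C\sqrt n$ with probability at least $1-e^{-n}$.

\section{The lower bound}\label{sec:lower}

We start with the short proof of \eqref{eq:lower}. It refines the example of \cite{JSS22} by using the pigeonhole principle to choose the corner entry.

\begin{proof}[Proof of \eqref{eq:lower}]
By \cite[Theorem 1.2]{SSS} and Edelman's formula for the Gaussian case \cite{Ede}, we have $\PP(\s_n(B)\le\delta)\gtrsim\delta\sqrt n$ for $e^{-cn}\le\delta\le n^{-1/2}$. So $M=0$ accounts for the first term of $\Psi$. It remains to treat the $k$th term of the maximum when $L\ge n$ and $1\le k\le4\gamma+1$, since in all other cases that term is at most $\delta\sqrt n$.

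Take $M=\operatorname{diag}(\mu,L,\dots,L)$ and write $B=\left(\begin{smallmatrix}b&x^T\\ y&B_0\end{smallmatrix}\right)$. Applying $A$ to the vector $(1,-(L+B_0)^{-1}y)$ shows that $\s_n(A)\le|\mu+S|$, where
\[S=b-x^T(L+B_0)^{-1}y=b+\sum_{j=1}^{k-1}\frac{x^TB_0^{j-1}y}{(-L)^j}-x^T(-B_0/L)^{k-1}(L+B_0)^{-1}y .\]
Condition on $B_0$ with $\|B_0\|\le C\sqrt n$. For a fixed matrix $Y$ we have $\E(x^TYy)^2=\hs Y^2\le n\|Y\|^2$. Hence, with probability at least $1/2$, the integer $b$ is $O(1)$, each integer $x^TB_0^{j-1}y$ is $O(n^{j/2})$, and the last term is $O(\lambda^{-k})$.

On this event $S$ lies in a deterministic union of $O(n^{k(k-1)/4})$ intervals of length $O(\lambda^{-k})$, all within $O(1)$ of the origin. Cover this union by intervals of length $\delta$ and let $-\mu$ be the midpoint of the most likely one. Then $\|M\|\le L$ and $\PP(|\mu+S|\le\delta)\gtrsim n^{-k(k-1)/4}\min\{1,\delta\lambda^k\}$.
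\end{proof}

\section{A small ball estimate}\label{sec:smallball}

Fix a sufficiently small $c_0=c_0(\xi)>0$. For a unit vector $v$ and $T>0$ define
\[F(v,T)=\sup_{|I|=T}\int_I\exp\big(-c_0\tn{\theta v}^2\big)\,d\theta,\]
where $I$ ranges over intervals. This is nondecreasing in $T$, and $F(v,T)\le T$ and $F(v,2T)\le2F(v,T)$. In this section we prove the following negative correlation inequality. It is in the spirit of those of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}, but it makes no arithmetic assumption on $v$.

\begin{lemma}\label{lem:smallball}
Let $Y=X+\mu$ with $\mu\in\R^n$, let $0\preceq Q\preceq I$, and put $\tau=\E\,Y^TQY$. For every unit vector $v$, every $T>0$ and every $s\ge1$,
\[\PP\big(|Y\cdot v|\le1/T\ \wedge\ Y^TQY\le s\big)\lesssim e^{-c\sqrt{\tau/s}}\,F(v,T)/T .\]
\end{lemma}

Taking $Q=0$, or letting $T\to0$, gives respectively
\begin{equation}\label{eq:special}
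\cL(v,1/T)\lesssim F(v,T)/T\qquad\text{and}\qquad\PP\big(Y^TQY\le s\big)\lesssim e^{-c\sqrt{\tau/s}}.
\end{equation}
We first record a standard bound on characteristic functions. Let $\E_w$ denote expectation under the tilted law of $X$, whose density is proportional to $e^{w\cdot X}$.

\begin{lemma}\label{lem:char}
There are $c_1>0$ and a random variable $z\in[c,C]$, depending only on $\xi$, such that
\[|\E_w\,e^{\mathrm ix\cdot X}|\le\E_z\exp\big(-c_1\tn{zx}^2\big)\qquad\text{for all }x\in\R^n\text{ and }|w|\le1.\]
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. For large $C$, the event that $|\xi|,|\xi'|\le C$ and $|\xi-\xi'|\ge1$ has positive probability. Let $z$ be $|\xi-\xi'|/2\pi$ conditioned on this event. The tilted density of each coordinate is bounded below on $[-C,C]$, so its characteristic function satisfies
\[|\varphi_j(x_j)|^2\le1-c\,\E_z\big(1-\cos2\pi zx_j\big)\le\exp\big(-2c_1\E_z\tn{zx_j}^2\big).\]
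Multiply over $j$ and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smallball}]
Replacing $Q$ by $Q/s$, we may take $s=1$. Let $R=|Q^{1/2}\mu|$, so that $\tau=\tr Q+R^2$. Let $w=-Q\mu/R$, or $w=0$ if $R=0$. Then $|w|\le1$, so $\E e^{w\cdot X}\lesssim1$, and $Y^TQY\le1$ implies $w\cdot X\ge R-1$. Hence the probability is at most a constant times
\[e^{-R}\,\E_w\exp\Big(-\tfrac12T^2(Y\cdot v)^2-\tfrac12Y^TQY\Big)\le e^{-R}\,\E\exp\Big(-c_1\tn{zTg_0v+zQ^{1/2}g}^2\Big).\]
Here $g_0\in\R$ and $g\in\R^n$ are independent standard Gaussians; we wrote the Gaussian function as a Fourier transform and used Lemma~\ref{lem:char}.

Fix $z$ and $x=zTg_0v$, and let $Z=\tn{x+zQ^{1/2}g}$. Each coordinate of $zQ^{1/2}g$ is Gaussian with bounded variance, so $\E Z^2\gtrsim\tr Q$. The triangle inequality gives $\tn x^2\lesssim\E Z^2+\tr Q$. As $Z$ is an $O(1)$-Lipschitz function of $g$, Gaussian concentration yields
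\[\E_g\,e^{-c_1Z^2}\lesssim e^{-c\,\E Z^2}\le\exp\big(-c_0\tr Q-c_0\tn x^2\big),\]
provided $c_0$ is small enough. We also require $c_0\le c_1/4$, for later use. Finally, splitting the range of $zTg_0$ into intervals of length $T$ shows that $\E\exp(-c_0\tn{zTg_0v}^2)\lesssim F(v,T)/T$.
\end{proof}

\section{Resonant scales I: a net argument}\label{sec:net}

We fix a small $\eta_0=\eta_0(\xi,\gamma)\le1/4$ and a large $C_1=C_1(\xi)$. For integers $m\ge1$ put
\[a_m=\big\lfloor\tfrac12\log_2(\eta_0n/m)\big\rfloor\qquad\text{and}\qquad\Lambda=\lceil\log_2L\rceil,\]
so that $a_m<\Lambda$. Choose an integer $m_0\gtrsim n$ such that $a_m\ge2C_1$ for all $m\le m_0$.

For a unit vector $v$, the set of \emph{resonant scales at level $m$} is
\[E_m=\big\{j\in\Z_{\ge0}:\ \tn{\theta v}^2\le m\text{ for some }2^j\le|\theta|<2^{j+1}\big\}.\]
It contains $0$ and increases with $m$. We put $E_m^+=E_m+\{0,\dots,a_m\}$ and
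\[f_m(t)=|E_m\cap[0,t)|,\qquad f_m^+(t)=|E_m^+\cap[0,t)| .\]
We call $v$ \emph{regular} if, for all integers $m$ and $t$ in the indicated ranges,
\begin{align}
f_m^+(\Lambda)&<\Lambda &&(m\le\sqrt n),\label{eq:R1}\\
(1-C_1/a_m)\,f_m^+(t+\Lambda)&\le\Lambda+\log_2\big(2^t\cL(v,2^{-t})\big)&&(m\le m_0,\ 0\le t\le n/2).\label{eq:R2}
\end{align}
The goal of this section is the following.

\begin{proposition}\label{prop:regular}
Let $A^*$ be obtained from $A$ by deleting one or two specified rows. With probability at least $1-e^{-cn}$, every unit vector in $\ker A^*$ is regular.
\end{proposition}

The point is that the scales in $E_m^+$ contribute almost nothing to the metric entropy.

\begin{lemma}\label{lem:net}
Let $m\le m_0$ and $a=a_m$, and let $a<f\le s\le n$ be integers. The unit vectors with $f_m^+(s)=f$ can be covered by $C^{nf/a}2^{n(s-f)}$ balls of radius $C\sqrt{\eta_0n}\,2^{-s}$. If $f=s$, then $\exp\big(C(s+\sqrt{\eta_0}\,n)s/a\big)$ such balls suffice. Here $C$ is absolute.
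\end{lemma}

\begin{proof}
Given $v$, choose a minimal set $0=j_0<\dots<j_r<s$ of elements of $E_m$ such that the intervals $[j_i,j_i+a]$ cover $E_m^+\cap[0,s)$. No point lies in three of these intervals, so $r+1\le4f/a$. Put $j_{r+1}=s$ and $d_i=\max\{0,j_{i+1}-j_i-a-1\}$. Then $\sum_{i=0}^rd_i=s-f$.

By the definition of $E_m$ and rounding, there are integers $\theta_i\in[2^{j_i},2^{j_i+1})$ and points $y_i\in\Z^n$ with $|\theta_iv-y_i|\le2\sqrt m$. We take $\theta_0=1$ and $y_0=0$. There are at most $e^{Csf/a}$ possibilities for the sequences $(j_i)$ and $(\theta_i)$, and we fix one.

Given $y_i$, the point $y_{i+1}$ lies in a ball centered at $(\theta_{i+1}/\theta_i)y_i$ of radius
\[C\sqrt m\,2^{j_{i+1}-j_i}\le2C\sqrt{\eta_0n}\,2^{d_i}.\]
A ball of radius $\rho\sqrt n$ contains at most $\min\{(C+C\rho)^n,e^{C\rho n}\}$ integer points. So there are at most $(C2^{d_i})^n$ choices for $y_{i+1}$, and at most $e^{C\sqrt{\eta_0}n}$ if $d_i=0$.

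Finally, $v$ is within $C\sqrt{\eta_0n}\,2^{d_r-s}$ of $y_r/\theta_r$. This ball is covered by $(3\cdot2^{d_r})^n$ balls of the required radius, and by one if $d_r=0$. Multiplying the counts proves both claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
We may discard the event $\|A^*\|>CL$. Doubling the radii, we may center the balls of Lemma~\ref{lem:net} in any subset that we wish to cover.

Fix $m,t,f$ and put $s=t+\Lambda$ and $a=a_m$. We may assume $f>a$, because $0\in E_m$. If $f_m^+(s)=f$ and \eqref{eq:R2} fails, then $\cL(v,2^{-t})<2^{f-s-C_1f/a}$. If such a vector lies in $\ker A^*$, then some center $v'$ with the same properties has $|A^*v'|\le C\sqrt n\,2^{-t}$. A ball of this radius is covered by $C^n$ cubes of side $2^{-t}$. Since the rows of $A^*$ are independent, the probability that such a center exists is at most
\[C^{nf/a}\,2^{n(s-f)}\cdot C^n\big(2^{f-s-C_1f/a}\big)^{n-2}\le e^{-n}\]
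for large $C_1$. Here we used $f>a$ and $s\le n$.

Now fix $m\le\sqrt n$, so that $\Lambda/a_m\le5\gamma$. By the second part of Lemma~\ref{lem:net}, with $f=s=\Lambda$, the vectors violating \eqref{eq:R1} are covered by $\exp(C\gamma\sqrt{\eta_0}\,n)$ balls. If one of these vectors lies in $\ker A^*$, then some center $v'$ has $|A^*v'|\le C\sqrt{\eta_0n}$. For every unit vector $v'$ the Paley--Zygmund inequality gives $\cL(v',c)\le1-c$, and so $\PP(|A^*v'|\le c\sqrt n)\le e^{-cn}$ by Chernoff's bound. The union bound therefore succeeds for small $\eta_0$. It remains only to sum over the polynomially many choices of $m,t,f$.
\end{proof}

\section{Resonant scales II: anticoncentration of regular vectors}\label{sec:count}

This section is deterministic. Put $T_0=2^{t_0}$, where $t_0=\lfloor cn\rfloor\le n/2$ and $c$ is so small that $T_0\le e^{c_0m_0/4}$. We call a unit vector $v$ \emph{$(p,\beta)$-spread} if $\sum_{|v_j|\le1/\beta}v_j^2\ge p$. Every unit vector is $(1,1)$-spread.

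\begin{proposition}\label{prop:F}
Let $v$ be regular and $(p,\beta)$-spread, where $p>0$ and $1\le\beta\le\sqrt n$. For $1\le T\le T_0$,
\[F(v,T)\lesssim p^{-1/2}\big(1+D(T)/\beta\big).\]
\end{proposition}

We first bound $F$ by the number of resonant scales, using level sets in the manner of Hal\'asz \cite{Hal}.

\begin{lemma}\label{lem:levels}
There is $c_2>0$ such that $F(v,2^t)\lesssim\max_{m\le m_0}2^{f_m(t)-c_2m}$ for all unit vectors $v$ and all integers $0\le t\le t_0$.
\end{lemma}

\begin{proof}
Let $S=\{\theta:\tn{\theta v}^2\le m/4\}$, and let $\nu_j$ be the supremum of the measure of $S$ in an interval of length $2^j$. Then $\nu_0\le1$ and $\nu_{j+1}\le2\nu_j$. If $j\notin E_m$, then no two points of $S$ are at a distance in $[2^j,2^{j+1})$, and so $\nu_{j+1}=\nu_j$. Thus $\nu_t\le2^{f_m(t)}$, and
\[F(v,2^t)\le\sum_{m\le m_0}e^{-c_0(m-1)/4}\,2^{f_m(t)}+2^te^{-c_0m_0/4}.\]
The last term is at most $1$, and the lemma follows.
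\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
It suffices to treat $T=2^t$ with $1\le t\le t_0$. We may assume that
\begin{equation}\label{eq:crude}
F(v,2^t)\le n^{\gamma^2+1}.
\end{equation}
Indeed, this holds for $t=1$. If it holds for $t$, then the conclusion with $p=\beta=1$ gives $F(v,2^{t+1})\le2F(v,2^t)\lesssim n^{\gamma^2}$, so it holds for $t+1$.

\smallskip\noindent\emph{Choosing a level.}
By \eqref{eq:R2}, \eqref{eq:special} and \eqref{eq:crude}, we have $f_m^+(t+\Lambda)\lesssim\log n$ for every $m\le m_0$. Fix an $m$ which maximizes $f_m(t)-c_2m$. Then $m\lesssim\log n$, so $a_m\gtrsim\log n$ and \eqref{eq:R1} applies.

For all $t'\le t$ and $m'\le m_0$ we have $f_{m'}(t')-c_2m'\le f_m(t')$. This is clear for $m'\le m$. For $m'>m$ it follows from
\[f_{m'}(t')-f_m(t')\le f_{m'}(t)-f_m(t)\le c_2(m'-m).\]
We now drop the subscript $m$. Lemma~\ref{lem:levels} gives $F(v,2^{t'})\lesssim2^{f(t')}$, so \eqref{eq:R2} and \eqref{eq:special} yield a constant $C_2$ with
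\begin{equation}\label{eq:key}
f^+(t'+\Lambda)\le\Lambda+f(t')+C_2\qquad(0\le t'\le t).
\end{equation}

\smallskip\noindent\emph{Dividing the scales into windows.}
Put $\ell=\Lambda-a\ge1$. The functions
\[g(y)=f^+(y)-f(y)\qquad\text{and}\qquad h(y)=y-f^+(y)\]
count the elements of $[0,y)$ in $E^+\setminus E$ and outside $E^+$, respectively. Call $y$ an \emph{endpoint} if $y-1\in E$. In that case $[y,y+a)\subseteq E^+$. So if $\ell\le y\le t$, then \eqref{eq:key} with $t'=y-\ell$ gives $f^+(y)\le\ell+f(y-\ell)+C_2$.

We choose endpoints $y_1<\dots<y_k$ from the top down. Let $y_k$ be the largest endpoint which is at most $t$. As long as $y_i>\ell$, let $y_{i-1}$ be the largest endpoint which is at most $y_i-\ell$. This is possible because $1$ is an endpoint, and the process stops with $y_1\le\ell$. We have $f(t)=f(y_k)$ and $f(y_i-\ell)=f(y_{i-1})$. Therefore
\begin{equation}\label{eq:window}
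f(y_i)-f(y_{i-1})\le\ell-g(y_i)+C_2\quad(2\le i\le k),\qquad y_1+(k-1)\ell\le\min\{t,k\ell\}.
\end{equation}

\smallskip\noindent\emph{Each window gains a further $a$.}
For endpoints $y<y'$ we claim that
\begin{equation}\label{eq:jump}
h(y')>h(y)\quad\Longrightarrow\quad g(y')\ge g(y)+a.
\end{equation}
Indeed, take $j\in[y,y')$ outside $E^+$, and let $j'\ge y-1$ be the largest element of $E$ below $j$. Then $j'+1,\dots,j'+a$ all lie in $[y,y')$ and in $E^+\setminus E$.

Next we show that $h(y_i)>h(y_{i-1})$ for $i\ge2$. If $h(y_{i-1})=0$, this holds because $h(y_i)=h(y_i+a)\ge h(\Lambda)>0$ by \eqref{eq:R1}. If $h(y_{i-1})>0$, then \eqref{eq:jump} with $y=1$ gives $g(y_{i-1})\ge a>C_2$. So by \eqref{eq:window},
\[h(y_i)\ge y_i-\ell-f(y_{i-1})-C_2\ge h(y_{i-1})+g(y_{i-1})-C_2>h(y_{i-1}).\]

It follows from \eqref{eq:jump} that $g(y_i)\ge(i-1)a$. By \eqref{eq:window} we get $(k-1)a\le\ell+C_2$, so $k=O(1)$. Summing \eqref{eq:window} now gives
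\begin{equation}\label{eq:total}
f(t)\le f(y_1)+(k-1)\ell-\tbinom k2a+O(1).
\end{equation}

\smallskip\noindent\emph{Conclusion.}
As $v$ is spread, $\tn{\theta v}^2\ge p\theta^2$ for $|\theta|\le\beta/2$. So each $j\in E$ has $2^j\le\sqrt{m/p}$ or $2^j\ge\beta/4$, and hence $2^{f(y_1)}\lesssim\sqrt{m/p}\,(1+2^{y_1}/\beta)$. We also have $2^\ell\lesssim\lambda\sqrt m$ and $2^{-a}\lesssim\sqrt{m/n}$. By \eqref{eq:total} and the second part of \eqref{eq:window},
\[2^{f(t)}\lesssim m^Cp^{-1/2}\,n^{-k(k-1)/4}\Big(\min\{T,\lambda^{k-1}\}+\beta^{-1}\min\{T,\lambda^k\}\Big).\]
The quantity $n^{-k(k-1)/4}\min\{T,\lambda^{k-1}\}$ equals $1$ if $k=1$, and is at most $D(T)/\sqrt n$ if $k\ge2$. So $2^{f(t)}\lesssim m^Cp^{-1/2}(1+D(T)/\beta)$. By Lemma~\ref{lem:levels} and the choice of $m$ we have $F(v,T)\lesssim2^{f(t)-c_2m}$, and the factor $2^{-c_2m}$ absorbs $m^C$.
\end{proof}

Below the threshold $L\approx n$, a delocalized regular vector has no room for a nontrivial resonance.

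\begin{lemma}\label{lem:nores}
Suppose $L=o(n)$ and fix $K,m\ge1$. For large $n$, every regular $(1/K,\sqrt n/K)$-spread vector $v$ satisfies $F(v,T_0)\lesssim_K1$, and $\tn{\theta v}^2>m$ whenever $\sqrt{Km}<|\theta|\le T_0$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:F}, as $D\le\lambda\le\sqrt n$. Then \eqref{eq:R2} and \eqref{eq:special} give $f_m^+(t_0+\Lambda)\le\Lambda+O_{K,m}(1)$.

Suppose that $\theta$ violates the second claim. Since $v$ is spread, $|\theta|>\sqrt n/(2K)$. So $E_m$ contains both $0$ and some $j\le t_0$ with $j\ge\frac12\log_2n-O_K(1)$. Thus
\[f_m^+(t_0+\Lambda)\ge a_m+\min\{a_m,j\}\ge\log_2n-O_{K,m}(1),\]
which contradicts $L=o(n)$.
\end{proof}

\section{A geometric reduction and the proof of Theorem~\ref{thm:main}}\label{sec:geom}

Let $A_i$ be the $i$th row of $A$ and let $A_{(i)}$ be $A$ with this row deleted. Let $v^{(i)}$ be a unit vector in $\ker A_{(i)}$, chosen as a function of $A_{(i)}$. If $A$ is singular then $A_i\cdot v^{(i)}=0$ for some $i$. By Propositions~\ref{prop:regular} and~\ref{prop:F} and by \eqref{eq:special} with $T=T_0$, we can therefore fix $\delta_0=e^{-cn}\ge T_0^{-1/2}$ such that
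\begin{equation}\label{eq:singular}
\PP\big(A\text{ is singular or some }v^{(i)}\text{ is not regular}\big)\le\delta_0^2 .
\end{equation}
From now on we let
\[\delta_0\le\delta\le n^{-1/2},\qquad\eps=\delta\sqrt n,\qquad\cE=\{0<\s_n(A)\le\delta\}.\]
When $A$ is invertible we put $G=A^{-1}$ and define weights
\[\pi_{ij}=G_{ji}^2/\hs G^2,\qquad w_i=\sum_j\pi_{ij},\qquad w_j'=\sum_i\pi_{ij}.\]
The $i$th column of $G$ is $v^{(i)}/(A_i\cdot v^{(i)})$, so
\begin{equation}\label{eq:column}
\big(v^{(i)}_j\big)^2=\pi_{ij}/w_i\qquad\text{and}\qquad(A_i\cdot v^{(i)})^{-2}=w_i\hs G^2 .
\end{equation}
For a property $\mathcal P$ of triples $(A,i,j)$, let $\PW(\mathcal P)=\E\big[\one_\cE\sum_{i,j}\pi_{ij}\one_{\mathcal P}\big]$. This measure has total mass $\PP(\cE)$. We shall deduce \eqref{eq:upper} from the following estimate, which will also give delocalization in Section~\ref{sec:sharp}.

\begin{proposition}\label{prop:loc}
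For $0<p<1$ and $1\le\kappa_0\le n/p$,
\[\PW\big(\max\{w_i,w_j'\}\ge1/\kappa_0\big)\le4p\big(\PP(\cE)+\eps^2\big)+C_p\,\delta\big(\sqrt{\kappa_0}+D(1/\delta)\big).\]
\end{proposition}

\begin{proof}[Proof of \eqref{eq:upper} assuming Proposition~\ref{prop:loc}]
Take $p=1/10$ and $\kappa_0=10n$. The rows with $w_i<1/\kappa_0$ have total weight at most $1/10$, so the left hand side is at least $\frac9{10}\PP(\cE)$. Hence $\PP(\cE)\lesssim\Psi(\delta)$, and \eqref{eq:singular} deals with singular $A$. The case $\delta<\delta_0$ follows by monotonicity, and the case $\delta>n^{-1/2}$ is trivial.
\end{proof}

\subsection{Summing over rows}
For $\kappa>0$ define
\[Q_i(\kappa)=\big(I+\kappa A_{(i)}^TA_{(i)}\big)^{-1},\qquad q_i(\kappa)=A_iQ_i(\kappa)A_i^T,\qquad\tau_i(\kappa)=\E\big[q_i(\kappa)\mid A_{(i)}\big].\]
By the Schur complement formula, the $i$th diagonal entry of $(I+\kappa AA^T)^{-1}$ is $h_i(\kappa)=1/(1+\kappa q_i(\kappa))$. We put
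\[N(\kappa)=\sum_ih_i(\kappa)=\sum_l\frac1{1+\kappa\s_l(A)^2}.\]
Both $h_i$ and $N$ are nonincreasing, while $\kappa N(\kappa)$ is nondecreasing. Since $A_{(i)}$ has a kernel and $A_{(i)}^TA_{(i)}\preceq A^TA$, we have
\begin{equation}\label{eq:trace}
\max\{1,N(\kappa)\}\le\tr Q_i(\kappa)\le\tau_i(\kappa).
\end{equation}
Sums over $\kappa$ will run over the dyadic values $1,2,4,\dots$.

\begin{lemma}\label{lem:sum}
We have $\sum_\kappa\sum_i\kappa^{-1}\,\E\,\tau_i(\kappa)^{-3}\lesssim1$.
\end{lemma}

\begin{proof}
Fix $s\ge1$ and let $\mathcal H_{i,\kappa}$ be the event that $h_i(\kappa)\ge1/(3s\kappa)$ and $N(\kappa)\le s$. By \eqref{eq:trace} and Markov's inequality conditional on $A_{(i)}$, we have $\PP(\tau_i(\kappa)\le s)\le2\,\PP(\mathcal H_{i,\kappa})$.

Now fix $A$, and let $\kappa_*$ be the least dyadic value with $N(\kappa_*)\le s$; if there is none, no $\mathcal H_{i,\kappa}$ holds. If $\kappa_i$ is the least dyadic value for which $\mathcal H_{i,\kappa_i}$ holds, then $\kappa_i\ge\kappa_*$ and
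\[\sum_\kappa\kappa^{-1}\one_{\mathcal H_{i,\kappa}}\le2/\kappa_i\le6s\,h_i(\kappa_i)\le6s\,h_i(\kappa_*).\]
The sum of this over $i$ is at most $6s^2$. Hence $\sum_{\kappa,i}\kappa^{-1}\PP(\tau_i(\kappa)\le s)\le12s^2$. Multiply by $s^{-3}$ and sum over dyadic $s$.
\end{proof}

\begin{lemma}\label{lem:wegner}
For $\kappa\ge1$ we have $\E N(\kappa)\lesssim1+\sqrt{n/\kappa}$.
\end{lemma}

\begin{proof}
We may take $\kappa$ dyadic. Suppose that $h_i(\kappa)\ge1/\kappa$, and let $\kappa'\le\kappa$ be the least dyadic value with $h_i(\kappa)\ge1/\kappa'$. Then $h_i(\kappa)\le2/\kappa'$. Also $h_i(\kappa')\ge1/\kappa'$, which implies $q_i(\kappa')\le1$. By \eqref{eq:special} and Lemma~\ref{lem:sum}, such rows contribute $O(1)$ to $\E N(\kappa)$.

Every other row has $h_i(\kappa)\le\kappa^{-1}\min\{1,1/q_i(\kappa)\}$. By \eqref{eq:special}, the expectation of this bound given $A_{(i)}$ is $O(1/(\kappa\tau_i(\kappa)))$. Finally, by \eqref{eq:trace}, either $N(\kappa)\le\sqrt{n/\kappa}$ or $\tau_i(\kappa)>\sqrt{n/\kappa}$ for every $i$. Therefore
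\[\E N(\kappa)\lesssim1+\sqrt{n/\kappa}+\sum_i\E\,\frac{\one\{\tau_i(\kappa)>\sqrt{n/\kappa}\}}{\kappa\,\tau_i(\kappa)}\lesssim1+\sqrt{n/\kappa}.\qedhere\]
\end{proof}

\subsection{Comparing the weights with a product}
If $G$ had rank one then $\pi_{ij}=w_iw_j'$. The next lemma is an approximate version of this identity.

\begin{lemma}\label{lem:product}
For $0<p<1$ there is $R_p$ such that $\PW\big(\pi_{ij}>R_pN(n)\,w_iw_j'\big)\le p\big(\PP(\cE)+\eps^2\big)$.
\end{lemma}

\begin{proof}
Suppose that $\cE$ holds, and put $y=4\hs G^2/(R_pN(n))$. In the singular value decomposition $G=\sum_l\s_l^{-1}v_lu_l^T$, let $G'$ be the sum of the terms with $\s_l^{-2}\ge y$. By Cauchy--Schwarz,
\[|G'_{ji}|\le y^{-1/2}\sum_l\s_l^{-2}|v_l(j)||u_l(i)|\le y^{-1/2}\hs G^2\sqrt{w_iw_j'}.\]
So if $\pi_{ij}>R_pN(n)w_iw_j'$, then $|G_{ji}|>2|G'_{ji}|$ and hence $|G_{ji}|\le2|G_{ji}-G'_{ji}|$. The total weight of such pairs is thus at most $4\hs{G-G'}^2/\hs G^2$. For any $\kappa>0$,
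\begin{equation}\label{eq:tail}
\hs{G-G'}^2\le\sum_l\min\{\s_l^{-2},y\}\le(y+\kappa)N(\kappa).
\end{equation}
Take $\kappa=\zeta n$ with $0<\zeta<1$. Since $N(\zeta n)\le N(n)/\zeta$ and $\hs G^2\ge n/\eps^2$, the weight is at most $16/(R_p\zeta)+4\eps^2\zeta N(\zeta n)$. By Lemma~\ref{lem:wegner} the last term has expectation $O(\eps^2\sqrt\zeta)$. Choose $\zeta$ small and then $R_p$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:loc}}
For $R\ge1$ and $1\le\kappa\le Rn$, let $\cE_{i,\kappa}(R)$ be the event that $v=v^{(i)}$ is regular and
\[|A_i\cdot v|\le\delta\sqrt\kappa,\qquad q_i(\kappa)\le R,\qquad\sum_jv_j^2\,\one\big\{v_j^2\le R\tr Q_i(\kappa)/\kappa\big\}\ge1/R .\]
The last condition depends only on $A_{(i)}$. It says that $v$ is $(1/R,\beta)$-spread, where $\beta^2=\max\{1,\kappa/(R\tr Q_i(\kappa))\}\le n$. We apply Lemma~\ref{lem:smallball} with $T=1/(\delta\sqrt\kappa)$, and bound $F(v,T)\le F(v,1/\delta)$ by Proposition~\ref{prop:F}. Since $\sqrt\kappa/\beta\le\sqrt{R\tau_i(\kappa)}$, we obtain
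\begin{equation}\label{eq:onerow}
\PP\big(\cE_{i,\kappa}(R)\mid A_{(i)}\big)\lesssim_R\tau_i(\kappa)^{-3}\,\delta\big(\sqrt\kappa+D(1/\delta)\big).
\end{equation}

Call a pair $(i,j)$ \emph{$p$-typical} if $\pi_{ij}\le R_pN(n)w_iw_j'$.

\begin{lemma}\label{lem:witness}
For $0<p<1$ and $K\ge1$ there is $R=R(p,K)$ with the following property. Suppose that $\cE$ holds, $v^{(i)}$ is regular and $w_i\ge p/n$. Suppose also that the $p$-typical pairs $(i,j)$ with $w_j'\le Kw_i$ have total weight at least $pw_i$. Then $\cE_{i,\kappa}(R)$ holds for the dyadic $\kappa$ with $1/\kappa\le w_i<2/\kappa$.
\end{lemma}

\begin{proof}
Note that $\kappa\le2n/p$ and $\hs G\ge1/\s_n\ge1/\delta$. So \eqref{eq:column} gives $|A_i\cdot v^{(i)}|\le\delta\sqrt\kappa$. Next,
\[h_i(\kappa)=\sum_l\frac{u_l(i)^2}{1+\kappa\s_l^2}\ge\frac{\s_n^2}{1+\kappa\s_n^2}\sum_l\frac{u_l(i)^2}{\s_l^2}\ge\frac{w_i}{1+\kappa\delta^2},\]
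so $q_i(\kappa)\le1+\kappa\delta^2\le1+2/p$. Finally, each pair in the hypothesis has $(v_j^{(i)})^2\le2KR_pN(n)/\kappa$ by \eqref{eq:column}, and $N(n)\le(2/p)N(\kappa)\le(2/p)\tr Q_i(\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
The matrix $A^T$ satisfies the same hypotheses as $A$. So it suffices to bound $\PW(w_i\ge1/\kappa_0\wedge w_j'\le w_i)$ by half of the right hand side.

By Lemma~\ref{lem:product}, the pairs which are not $p$-typical contribute at most $p(\PP(\cE)+\eps^2)$. Consider the rows $i$ in which the remaining pairs have weight less than $pw_i$. In these rows the remaining pairs contribute at most $p\,\PP(\cE)$. Irregular normal vectors contribute at most $\delta_0^2$.

Every other row satisfies the hypotheses of Lemma~\ref{lem:witness} with $K=1$. By \eqref{eq:onerow} and Lemma~\ref{lem:sum}, these rows contribute at most
\[\sum_{\kappa\le2\kappa_0}\sum_i\frac2\kappa\,\PP\big(\cE_{i,\kappa}(R)\big)\lesssim_p\delta\big(\sqrt{\kappa_0}+D(1/\delta)\big).\qedhere\]
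\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The sharp constant and the proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In this section $\gamma=1$ and $L=\max\{\|M\|,\sqrt n\}=o(n)$. Thus $D\le\lambda=o(\sqrt n)$ and $\PP(\cE)\lesssim\eps$. In Proposition~\ref{prop:loc}, choose first $p$ and then $\kappa_0/n$ small. We find that for every $\eta>0$ there is $K_0$ such that, for large $n$ and uniformly in $\delta$,
\begin{equation}\label{eq:deloc}
\PW\big(\max\{w_i,w_j'\}\ge K_0/n\big)\le\eta\eps .
\end{equation}

\subsection{A sampling step}
We first treat fixed $\eps$.

\begin{lemma}\label{lem:macro}
For fixed $0<\eps\le1$ we have $\PP(\s_n(A)\le\eps n^{-1/2})\le\eps+o(1)$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. On $\cE$, write $\s=\s_n(A)$ and let $u,v$ be the corresponding unit singular vectors, so that $Gu=v/\s$. Put $\varrho=\s^2\hs G^2$. Then
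\[\varrho\le2N(n),\qquad u_i^2\le\varrho w_i,\qquad v_j^2\le\varrho w_j'.\]
By Lemma~\ref{lem:wegner}, \eqref{eq:deloc} and Markov's inequality, there is $K=K(\eta)$ such that the following holds on $\cE$, outside an event of probability $\eta$. We have $\varrho\le K$, and for each of $u$ and $v$ the coordinates of modulus greater than $\sqrt{K/n}$ have total Euclidean norm at most $\eta$. Let $\tilde u$ be $u$ with these coordinates set to zero.

Let $r$ be a large constant and let $I=\{i_1,\dots,i_r\}$ consist of independent uniform indices. They are distinct with probability $1-o(1)$. Put $x=\sum_s\tilde u_{i_s}e_{i_s}$ and $v'=(n\s/r)Gx$. Over the choice of $I$, the vector $v'$ has mean $\s G\tilde u$, which is within $\eta$ of $v$, and total variance at most $K^2/r$. Likewise $(n/r)\sum_s\tilde u_{i_s}^2$ has mean at most $1$ and variance at most $K^2/r$. So for $r=r(\eta,K)$, outside a further event of probability $\eta$,
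\begin{equation}\label{eq:sample}
|v'-v|\le2\eta,\qquad Av'\text{ is supported on }I,\qquad|Av'|\le(1+\eta)\eps/\sqrt r .
\end{equation}

Now condition on $I$ and on the rows outside $I$. We may assume that these rows are linearly independent, since otherwise $\cE$ fails. Let $W$ be an $n\times r$ matrix whose columns form an orthonormal basis of their kernel. Let $J$ index the rows of $W$ of norm at most $n^{-1/4}$, so that $|J^c|\le r\sqrt n$.

For $v$ as above, the restriction of $v$ to $J^c$ has norm at most $2\eta$ when $n$ is large. So \eqref{eq:sample} implies that $v'=W\zeta$ for some $\zeta\in\R^r$ with
\begin{equation}\label{eq:zeta}
|\zeta|\le2,\qquad|W_J\zeta|\ge1-4\eta,\qquad|A_IW\zeta|\le(1+\eta)\eps/\sqrt r .
\end{equation}
Condition also on the entries of $B$ in $I\times J^c$. Then $A_IW=S+B_{I,J}W_J$ for a fixed matrix $S$.

Let $\Sigma=W_J^TW_J+n^{-1}I_r$ and let $\Gamma$ be an $r\times r$ standard Gaussian matrix. We apply the multivariate Lindeberg theorem. It lets us couple $B_{I,J}W_J$ with $\Gamma\Sigma^{1/2}$ so that they differ by $o(1)$ with probability $1-o(1)$. This is uniform in the conditioning, since the rows of $W_J$ are uniformly small and the covariances lie in a compact set. Under this coupling, the existence of $\zeta$ as in \eqref{eq:zeta} implies, by testing on $\Sigma^{1/2}\zeta$, that
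\[\s_r\big(S\Sigma^{-1/2}+\Gamma\big)\le\frac{1+\eta}{1-4\eta}\cdot\frac\eps{\sqrt r}+o(1).\]
By \eqref{eq:gauss} in dimension $r$, this has probability at most $\eps+O(\eta)+o(1)$. As $\eta$ is arbitrary, the lemma follows, using \eqref{eq:singular} for singular $A$.
\end{proof}

\subsection{A rescaling step}
Given $K$, let $\cG_i$ be the event that $A_{(i)}$ has rank $n-1$, its pseudoinverse satisfies $\hs{A_{(i)}^+}^2\le Kn$, and $v^{(i)}$ is regular and $(1/K,\sqrt n/K)$-spread. This event depends only on $A_{(i)}$.

\begin{lemma}\label{lem:good}
For $0<\eta<1/10$ there is $K$ such that $\PW\big(\cG_i^c\ \vee\ nw_i\notin[1/K,K]\big)\lesssim\eta\eps$ for large $n$, uniformly in $\delta$.
\end{lemma}

\begin{proof}
We use \eqref{eq:singular}, \eqref{eq:deloc} and Lemma~\ref{lem:product} with $p=\eta$. Outside a set of $\PW$-measure $O(\eta\eps)$, the vector $v^{(i)}$ is regular, $\eta\le nw_i\le K_0$, and the $\eta$-typical pairs $(i,j)$ with $w_j'\le K_0/n$ have weight at least $w_i/2$. By Lemma~\ref{lem:witness}, $\cE_{i,\kappa}(R)$ then holds for some $R=R(\eta)$ and some dyadic $\kappa\in[n/K_0,2n/\eta]$.

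By \eqref{eq:onerow}, such rows with $\hs{A_{(i)}^+}^2>K_1n$ have $\PW$-measure at most
\[C_\eta\,\eps\,\max_i\PP\big(\hs{A_{(i)}^+}^2>K_1n\big).\]
For invertible $A$ we have $\hs{A_{(i)}^+}^2\le\hs G^2\le(n+\s_n^{-2})N(n)$, by \eqref{eq:update} below and the second inequality in \eqref{eq:tail}. By \eqref{eq:upper} and Lemma~\ref{lem:wegner}, the displayed quantity is therefore at most $\eta\eps$ when $K_1$ and $n$ are large.

For the remaining rows, $\tr Q_i(\kappa)\le1+\hs{A_{(i)}^+}^2/\kappa\le1+K_0K_1$. The last condition in $\cE_{i,\kappa}(R)$ now shows that $v^{(i)}$ is $(1/K,\sqrt n/K)$-spread for large $K$.
\end{proof}

On $\cG_i$ we put
\[x_i=A_i\cdot v^{(i)}\qquad\text{and}\qquad y_i=n^{-1/2}\big(1+|A_iA_{(i)}^+|^2\big)^{1/2}.\]
If $x_i\ne0$, the $i$th column of $G$ is $v^{(i)}/x_i$ and the other columns form the matrix $A_{(i)}^+-v^{(i)}A_iA_{(i)}^+/x_i$. As $v^{(i)}$ is orthogonal to the range of $A_{(i)}^+$, we get
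\begin{equation}\label{eq:update}
\hs G^2=\hs{A_{(i)}^+}^2+ny_i^2/x_i^2\qquad\text{and}\qquad\sqrt n\,\s_n(A)\le|x_i|/y_i .
\end{equation}
This calculation is valid for every invertible $A$. The next lemma says that the joint law of $(x_i,y_i)$ is flat in $x_i$ near zero.

\begin{lemma}\label{lem:rescale}
Fix $K$ and $\eta>0$. Let $\Omega$ be a continuous compactly supported function on $\R\times(0,\infty)$, even in its first variable. If $\eps_0>0$ is small enough and $n$ is large, then on $\cG_i$, for all $\delta_0\le\eps\le\eps_0$,
\[\Big|\eps^{-1}\E\big[\Omega(x_i/\eps,y_i)\mid A_{(i)}\big]-\eps_0^{-1}\E\big[\Omega(x_i/\eps_0,y_i)\mid A_{(i)}\big]\Big|\le\eta .\]
\end{lemma}

\begin{proof}
Condition on $A_{(i)}$ and write $v=v^{(i)}$. For $s\ge1$ and $\omega\in\R^n$ with $|\omega|\le R$, consider
\[H(\eps)=\eps^{-1}\E\exp\big(-sx_i^2/\eps^2+\mathrm i\omega\cdot A_i\big)=\frac1{\sqrt{4\pi s}}\int e^{-\eps^2\theta^2/4s}\,\varphi(\theta)\,d\theta,\]
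where $\varphi(\theta)=\E\,e^{\mathrm i(\theta v+\omega)\cdot A_i}$. By Lemma~\ref{lem:char}, $|\varphi(\theta)|\lesssim_R\E_z\exp(-2c_0\tn{z\theta v}^2)$.

The range $|\theta|\ge cT_0$ contributes $o(1)$, since $\eps\ge T_0^{-1/2}$. So Lemma~\ref{lem:nores} gives $|H(\eps)|\lesssim_{K,R}1$. It also shows that, for fixed $m$, the range $C\sqrt{Km}\le|\theta|\le cT_0$ contributes $O_{K,R}(e^{-c_0m})$. Therefore
\begin{equation}\label{eq:flat}
|H(\eps)-H(\eps_0)|\lesssim_{K,R}e^{-c_0m}+\eps_0^2m^{3/2}+o(1).
\end{equation}
This can be made arbitrarily small by choosing $m$ large and then $\eps_0$ small.

It remains to approximate $\Omega$. Let $\eta'>0$. By the Stone--Weierstrass theorem in the variables $e^{-x^2}$ and $e^{-y^2}$, there is a finite sum with $s_l\ge1$ and $t_l\ge0$ such that
\[\Big|\Omega(x,y)-\sum_lb_le^{-s_lx^2-t_ly^2}\Big|\le\eta'e^{-x^2}.\]
Moreover $e^{-ty_i^2}=e^{-t/n}\,\E_\omega e^{\mathrm i\omega\cdot A_i}$, where $\omega=\sqrt{2t/n}\,A_{(i)}^+g$ for a standard Gaussian vector $g$. We have $\E|\omega|^2\le2tK$. So restricting each such average to $|\omega|\le R$, for a large constant $R$, adds an error of at most $\eta'e^{-x^2}$.

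The bound on $H$ with $s=1$ and $\omega=0$ shows that these errors contribute $O_K(\eta')$ to the quantity in the lemma. Choose $\eta'$ small, and apply \eqref{eq:flat} to each of the finitely many terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $0<\eta<1/10$ and take $K$ from Lemma~\ref{lem:good}. Choose $\Omega$ as in Lemma~\ref{lem:rescale} so that
\[0\le\Omega(x,y)\le y^{-2}\,\one\{|x|\le(1+2\eta)y\},\]
and so that $\Omega(x,y)=y^{-2}$ whenever $|x|\le(1+\eta)y$ and $y^2\in[1/(2K),K]$. Take $\eps_0$ small enough for Lemma~\ref{lem:rescale}, with $4K\eps_0^2\le\eta$, and define
\[\Phi(\eps)=\frac1n\sum_i\E\big[\one_{\cG_i}\,\Omega(x_i/\eps,y_i)\big].\]
If $\cG_i$ holds and $0<|x_i|\le2\eps_0y_i$, then \eqref{eq:column} and \eqref{eq:update} give
\begin{equation}\label{eq:weight}
nw_i\le y_i^{-2}\le(1+\eta)\,nw_i .
\end{equation}

Let $\delta_0\sqrt n\le\eps\le\eps_0$. On $\cE\wedge\cG_i$ we have $y_i^2/x_i^2\ge\eps^{-2}-K$ by \eqref{eq:update}, and so $|x_i|\le(1+\eta)\eps y_i$. If also $nw_i\in[1/K,K]$, then \eqref{eq:weight} gives $nw_i\le\Omega(x_i/\eps,y_i)$. By Lemmas~\ref{lem:good} and~\ref{lem:rescale},
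\[\PP(\cE)\le\Phi(\eps)+O(\eta\eps)\le(\eps/\eps_0)\,\Phi(\eps_0)+O(\eta\eps).\]

Conversely, suppose that $A$ is invertible, $\cG_i$ holds and $\Omega(x_i/\eps_0,y_i)\ne0$. Then $\sqrt n\,\s_n(A)\le(1+2\eta)\eps_0$ by \eqref{eq:update}, and $\Omega(x_i/\eps_0,y_i)\le(1+\eta)nw_i$ by \eqref{eq:weight}. Since $\sum_iw_i=1$, Lemma~\ref{lem:macro} and \eqref{eq:singular} give
\[\Phi(\eps_0)\le(1+\eta)\,\PP\big(\sqrt n\,\s_n(A)\le(1+2\eta)\eps_0\big)+o(1)\le(1+O(\eta))\eps_0 .\]
Thus $\PP(\cE)\le(1+O(\eta))\eps$ for $\delta_0\sqrt n\le\eps\le\eps_0$ and large $n$. The same bound holds for $\eps_0\le\eps\le1$, by Lemma~\ref{lem:macro} at finitely many points and monotonicity.

Finally, \eqref{eq:singular} covers singular $A$, and monotonicity covers $\eps<\delta_0\sqrt n$. As $\eta$ is arbitrary and $\delta_0$ does not depend on it, the theorem follows.
\end{proof}

\section{Complex noise and the proof of Theorem~\ref{thm:shatter}}\label{sec:complex}

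In this section $M$ is complex and $A=M+B+\mathrm iB'$. We let $X$ be a row of $B+\mathrm iB'$, and define $\cL$ as before, with $X\cdot v=\sum_jX_jv_j$.

\begin{lemma}\label{lem:complex}
Let $A^*$ be $A$ with one or two specified rows deleted. With probability at least $1-e^{-cn}$, every unit vector $v\in\ker A^*$ satisfies $\cL(v,\delta)\lesssim\delta^2D(1/\delta)^2$ for all $e^{-cn}\le\delta\le1$.
\end{lemma}

\begin{proof}
We check that Sections~\ref{sec:net} and~\ref{sec:count} apply with $\cL^{1/2}$ in place of $\cL$. Let $\tn\cdot$ be the distance to $\Z[\mathrm i]^n$, let $\theta$ range over $\mathbb C$, and define $E_m$ as before. Let $F(v,T)^2$ be the supremum of $\int\exp(-c_0\tn{\theta v}^2)\,d\theta$ over axis-parallel squares of side $T$. Then $F(v,T)\le T$ and $F(v,2T)\le2F(v,T)$.

Apply Lemma~\ref{lem:char} in $\R^{2n}$ to the linear form $\operatorname{Re}(\theta X\cdot v)$, and average over a complex Gaussian $\theta$ of width $T$. This gives $\cL(v,1/T)^{1/2}\lesssim F(v,T)/T$, the analogue of \eqref{eq:special}.

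In Lemma~\ref{lem:net} we round each $\theta_i$ away from zero to a Gaussian integer, which changes only absolute constants. The ambient real dimension is $2n$, so $2^{n(s-f)}$ becomes $2^{2n(s-f)}$. In Proposition~\ref{prop:regular}, a failure of \eqref{eq:R2} now means that $\cL(v,2^{-t})<2^{2(f-s-C_1f/a)}$. So the exponents in the first union bound are doubled, and the second union bound is unchanged.

In Lemma~\ref{lem:levels}, take $S=\{\theta:\tn{\theta v}^2\le m/16\}$ and let $\nu_j$ be the supremum of the area of $S$ in a square of side $2^j$. Then $\nu_{j+1}\le4\nu_j$. Moreover $\nu_{j+1}=\nu_j$ unless two points of $S$ are at a distance in $[2^j,2^{j+2})$. In that case their difference, or twice their difference, shows that $j+1\in E_m$. As $0\in E_m$, we get $\nu_t\le4^{f_m(t)}$. So the lemma holds as stated, with smaller constants $c_2$ and $t_0/n$.

The proof of Proposition~\ref{prop:F} with $p=\beta=1$ uses only these facts, and gives $F(v,T)\lesssim D(T)$.
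\end{proof}

The deduction of shattering from singular value tails follows the approach of \cite{BGKS}.

\begin{proof}[Proof of Theorem~\ref{thm:shatter}]
With probability $1-e^{-\Omega(n)}$ the eigenvalues lie in the disc $|z|\le R=2n^\gamma$. We claim that there is $P=n^{O_\gamma(1)}$ such that, for each $z$ in this disc and $e^{-cn}\le\delta\le1$,
\begin{equation}\label{eq:tails}
\PP\big(\s_n(A-z)\le\delta\big)\le P\delta^2,\qquad\PP\big(\s_{n-1}(A-z)\le\delta\big)\le P\delta^4 .
\end{equation}
Suppose that $\s_{n+1-r}(A-z)\le\delta$, where $r\in\{1,2\}$. Then $|u^T(A-z)|\le\delta|u|$ on some $r$-dimensional subspace. Choose a set $I$ of $r$ coordinates on which a basis of this subspace has its largest minor. By Cramer's rule, the subspace has a basis which is the identity on $I$ and has all entries of modulus at most $1$.

Let $v$ be a unit kernel vector of the rows of $A-z$ outside $I$, chosen as a function of those rows. Then each row in $I$ has product at most $\delta\sqrt n$ in modulus with $v$. Lemma~\ref{lem:complex}, applied with $M-z$ and $\gamma+1$, and a union bound over $I$ now give \eqref{eq:tails}.

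Suppose that two eigenvalues, counted with multiplicity, are within $\rho$ of each other. Then both are within $2\rho$ of some point $z$ in a $\rho$-net of the disc. By Weyl's inequality, $\s_n(A-z)\s_{n-1}(A-z)\le4\rho^2$. So $\s_n(A-z)\le2\rho^{4/3}$ or $\s_{n-1}(A-z)\le2\rho^{2/3}$. By \eqref{eq:tails} and a union bound over the net, this has probability $O(R^2P\rho^{2/3})$, which is $o(n^{-\alpha})$ for a suitable $\rho=n^{-C}$.

Now assume that the eigenvalues $z_i$ are $\rho$-separated, and write $(z-A)^{-1}=\sum_i\Pi_i/(z-z_i)$. Let $K=\max_i\|\Pi_i\|$, attained at $i=1$, and put $\rho'=\rho/(4n)$. If $0<|z-z_1|\le\rho'$ then
\[\|(z-A)^{-1}\|\ge K/\rho'-2nK/\rho=K/(2\rho').\]
Hence some point $z$ in a $\rho'$-net of the disc has $\s_n(A-z)\le2\rho'/K$. By \eqref{eq:tails}, the probability that the eigenvalues are separated and $K\ge n^{C'}$ is $O(R^2Pn^{-2C'})$. This is $o(n^{-\alpha})$ for large $C'$.

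Finally, let $V$ have unit eigenvectors as its columns. The rows of $V^{-1}$ have norms $\|\Pi_i\|$, so $\|V\|\|V^{-1}\|\le nK$.
\end{proof}

\end{document}
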